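# THE PLANAR PÓLYA AGGREGATE GROWS IN A CONE

Claude

*Autonomous unpublished manuscript*

**Summary.** We study the Eden growth model on $\mathbb Z^d$ in which an edge at distance $r$ from the origin is added with probability proportional to $r^\alpha$, $\alpha>1$. Bubeck and Gwynne asked whether, for large $\alpha$, the infinite cluster is almost surely contained in a cone of opening angle less than $\pi$. We prove this in the plane for every $\alpha>3$, and show that it fails for $\alpha\le 3/2$. In every dimension, for large $\alpha$, the cluster avoids an open cone with positive probability. As for diffusion-limited aggregation on a tree, the cluster consists of one backbone and of finite branches which race against it. The main new tool is a monotonicity property of the time left in this race. No unproved property of the Eden limit shape is assumed.

*AMS Subject Classifications:* Primary 60K35. Secondary 82B43, 82C24.

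*Key Words:* Eden model, Pólya aggregate, first-passage percolation, explosion, backbone.

## 1. Introduction

Fix $d\ge2$ and a real number $\alpha$. A cluster in $\mathbb Z^d$ starts at the origin and grows by one edge at each step. Among the unused edges which touch the cluster, $e$ is selected with probability proportional to $|m_e|^\alpha$, where $m_e$ is its midpoint and $|\cdot|$ is the Euclidean norm. Its endpoints then belong to the cluster. Let $A_n$ be the set of vertices after $n$ steps, and let $A_\infty=\bigcup_nA_n$. The case $\alpha=0$ is the Eden model. Here we take $\alpha>1$, and write
$$\beta=\alpha-1 .$$

Let $\angle(x,y)\in[0,\pi]$ be the angle between two non-zero vectors. A *cone of opening angle* $\phi$ is a set $\{x:\angle(x,u)\le\phi/2\}$, or a translate of such a set. Our main result follows from the more precise Theorem 5.4.

**Theorem 1.1 (Cone theorem).** Let $d=2$.

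(a) If $\alpha>3$, then a.s. $A_\infty$ is contained in a cone of opening angle less than $\pi$.

(b) For every $\alpha>1$ and all small $\varepsilon>0$ there are a.s. cones $\mathcal C_-$, $\mathcal C_+$, with apex $0$ and opening angles
$$\frac{\pi}{2\beta}-\varepsilon\qquad\text{and}\qquad \frac\pi2+\frac\pi\beta+\varepsilon ,$$
such that $\mathcal C_-\cap\mathbb Z^2\subset A_\infty\subset\mathcal C_+$ up to finitely many points.

Part (a) follows from (b), because a translate of $\mathcal C_+$ absorbs the exceptional points. Part (b) also shows that the conclusion of (a) fails for $\alpha\le3/2$, and that $A_\infty$ avoids an open sector as soon as $\alpha>5/3$.

This model, the *Pólya aggregate*, was proposed by Bubeck. He conjectured that it has a limit shape for $\alpha<1$ and stays in a cone of opening angle less than $\pi$ for $\alpha>1$; see Section 1.1 of Bubeck and Gwynne (2015). That paper contains the previous results on the problem.

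**Theorem 1.2** (Bubeck and Gwynne (2015)). Let $d\ge2$.

(a) If $\alpha<1$, the rescaled clusters converge a.s. to a deterministic shape.

(b) If $\alpha\ge1$ is close enough to $1$, then $\mathbb Z^d\setminus A_\infty$ is a.s. finite.

(c) For each $\alpha>1$ there is a norm, depending on $\alpha$, such that if it is used in place of $|\cdot|$, then a.s. all but finitely many points of $A_\infty$ lie in a cone of opening angle less than $\pi$.

By (b), the second half of the conjecture is false near $\alpha=1$. Bubeck and Gwynne leave open whether it holds for large $\alpha$, and Theorem 1.1 settles this in the plane. The norms in (c) are built from the Eden limit shape so as to favour one pair of opposite directions. For the Euclidean norm the favoured directions are decided by the limit shape itself, and it is not known which they are.

Let $\mu$ be the norm whose unit ball is the Eden limit shape, scaled so that $\min_{|u|=1}\mu(u)=1$. Set
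$$X=\{u:|u|=1,\ \mu(u)=1\},\qquad M=\max_{|u|=1}\mu(u).$$
We call $X$ the set of *fastest directions*. Our second result holds in all dimensions.

**Theorem 1.3.** Let $d\ge2$, $\alpha>1$, $\varepsilon>0$ and $u\in X$. Let $X_u$ be the connected component of $X$ containing $u$. With positive probability, all but finitely many points of $A_\infty$ lie within angle $\pi/(2\beta)+\varepsilon$ of $X_u$. If $d=2$, or if $X$ is the whole sphere, $X_u$ may be replaced by $\{u\}$.

Thus for every $d$ and all large $\alpha$, the cluster avoids an open cone with positive probability, in contrast with Theorem 1.2(b). In the plane, the conclusion of Theorem 1.1(a) has positive probability for all $\alpha>2$. We do not prove almost sure containment when $d\ge3$.

Our approach comes from the study of diffusion-limited aggregation on a tree by Barlow, Pemantle and Perkins (1997). They embed their cluster in a first-passage percolation which reaches infinity in finite time. Two routes to infinity cannot tie, so the cluster has a single backbone. Each side branch is then governed by one number, the rescaled time left before the backbone reaches infinity.

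On the lattice the side branches are no longer conditionally independent, but the time left is still the right variable. We show that at a vertex $w$ the time left, multiplied by $\mu(w)^\beta$, decreases along every branch, up to summable errors. It follows that a branch which once points in a fastest direction is trapped near that direction. In the plane the fastest rays therefore act as barriers, and by symmetry there is one in every quadrant.

Section 2 describes the embedding and the backbone. Section 3 compares passage times with a deterministic metric introduced by Bubeck and Gwynne. The monotonicity is proved in Section 4. Sections 5 and 6 prove Theorems 1.1 and 1.3, and Section 7 discusses what remains open.

We write $\hat z=z/|z|$. The letters $c,C$ denote positive non-random constants which may change from line to line, while $C_0$ and $K$ are fixed in Section 3.

## 2. The Continuous Time Model and the Backbone

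Let $\{U_e\}$ be i.i.d. exponential random variables. Their mean does not affect the law of $(A_n)$ and will be chosen in Section 3. Give the edge $e$ the passage time $t_e=U_e|m_e|^{-\alpha}$. The *time* of a lattice path is the sum of the $t_e$ along it. Let $T(x,y)$ be the infimum of the times of paths from $x$ to $y$; a path attaining it is a *geodesic*. Set
$$T(x,\infty)=\lim_{R\to\infty}\ \inf_{|y|\ge R}T(x,y).$$
Since $\sum n^{-\alpha}<\infty$, following a coordinate axis shows that $T(x,\infty)<\infty$ a.s. We have $T(x,\infty)\le T(x,y)+T(y,\infty)$, and every infinite self-avoiding path from $x$ has time at least $T(x,\infty)$.

Add the edge $e=\{x,y\}$ at time $\min(T(0,x),T(0,y))+t_e$. Only finitely many edges are added by any time $t<T(0,\infty)$. Infinitely many are added before $T(0,\infty)$, since crossing each annulus takes positive time. By the lack of memory of the exponential law, the edges arrive in the order described in Section 1. So we may take
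$$A_\infty=\{x:T(0,x)<T(0,\infty)\}.\tag{2.1}$$
Distinct finite self-avoiding paths from $0$ a.s. have distinct times. Hence each $x\in A_\infty$ is joined to $0$ by a unique geodesic, and these geodesics form an infinite, locally finite tree on $A_\infty$.

The next result is the lattice form of Theorem 2.1(c) of Barlow, Pemantle and Perkins (1997), which they attribute to Brennan and Durrett (1986). Bubeck and Gwynne (2015, Section 2) prove a related one-endedness property.

**Theorem 2.1.** Almost surely the tree contains exactly one infinite path $0=\gamma_0,\gamma_1,\dots$ from the root, the *backbone*. For each $n$, all but finitely many points of $A_\infty$ are descendants of $\gamma_n$.

*Proof.* An infinite path exists by König's lemma. By (2.1), every such path has time exactly $T(0,\infty)$.

For an edge $e$, consider the infinite self-avoiding lattice paths from $0$. Let $t_e+S_e$ be the infimum of the times of those which use $e$, and let $S'_e$ be the infimum for those which do not. If the tree has two infinite paths, some edge $e$ lies on one and not on the other, and then $t_e+S_e=S'_e<\infty$. But $t_e$ has no atoms and is independent of $(S_e,S_e')$, so this has probability zero.

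Finally, removing $\gamma_n$ and its descendants leaves a locally finite tree with no infinite path. Such a tree is finite. ∎

**Definition.** A finite lattice path from $z$ to $x$ is *timely* if it is a geodesic and $T(z,x)<T(z,\infty)$.

By the triangle inequality, each segment of a timely path is timely. In particular, if $x\in A_\infty$ is a descendant of $z$, then the path in the tree from $z$ to $x$ is timely.

## 3. A Deterministic Approximation

Let $T^\circ$ be the passage time defined by the weights $U_e$. Choose their mean so that the time constant of $T^\circ$ is the norm $\mu$ of Section 1. Thus $|v|\le\mu(v)\le M|v|$.

We use two published estimates, valid for all $x\in\mathbb Z^d$ with $\|x\|_1>1$:
$$\mu(x)\le \mathbb E\,T^\circ(0,x)\le\mu(x)+C\|x\|_1^{1/2}\log\|x\|_1,$$
$$\mathbb P\Big(|T^\circ(0,x)-\mathbb E\,T^\circ(0,x)|\ge\lambda\sqrt{\|x\|_1/\log\|x\|_1}\Big)\le Ce^{-c\lambda},\qquad\lambda\ge0 .$$
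The first is due to Alexander (1997). The second is Theorem 1.1 of Damron, Hanson and Sosoe (2014). Together with the Borel–Cantelli lemma they show that a.s., for all large $n$,
$$|T^\circ(x,y)-\mu(y-x)|\le n^{2/3}\quad\text{for all }x,y\in\mathbb Z^d\text{ with }|x|,|y|\le n.\tag{3.1}$$

**Notation.** The *cost* of a piecewise $C^1$ curve $y(t)$ in $\mathbb R^d\setminus\{0\}$ is $\int\mu(y')|y|^{-\alpha}\,dt$. Let $D(z,w)$ be the infimum of the costs of curves from $z$ to $w$.

Moving first radially and then along a great circle gives
$$D(z,w)\le C_0\min(|z|,|w|)^{-\beta},\qquad C_0=M(\pi+1/\beta).\tag{3.2}$$
So the limit $V(z)=D(z,\infty)=\lim_{w\to\infty}D(z,w)$ exists. It is homogeneous of degree $-\beta$ and satisfies $|V(z)-V(w)|\le D(z,w)$.

Since $\mu(y')\ge|y'|$, we have $\beta D(z,w)\ge\big||z|^{-\beta}-|w|^{-\beta}\big|$. This bound, and the cost of the ray from $z$, give
$$|z|^{-\beta}\le\beta V(z)\le\mu(z)|z|^{-\alpha}.\tag{3.3}$$
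The same bound lets us fix $K>1$ such that
$$D(z,w)\ge(C_0+1)r^{-\beta}\qquad\text{if }|z|\ge r,\ |w|\le r/K.\tag{3.4}$$

**Lemma 3.1.** Let $\phi=\min(\beta\angle(z,w),\pi)$.

(a) $\beta D(z,w)\ge|z|^{-\beta}-|w|^{-\beta}\cos\phi$.

(b) If $\phi<\pi/2$ and $|w|^{-\beta}=|z|^{-\beta}\cos\phi$, then $\beta D(z,w)\le M|z|^{-\beta}\sin\phi$.

*Proof.* (a) Let $F(y)=\beta^{-1}|y|^{-\beta}\cos\min(\beta\angle(y,z),\pi)$. Splitting the velocity of a curve into its radial and angular parts gives $|dF/dt|\le|y|^{-\alpha}|y'|$ a.e. Hence $D(z,w)\ge F(z)-F(w)$.

(b) Identify a plane through $0,z,w$ with $\mathbb C$. On the sector between $z$ and $w$, the map $y\mapsto\beta^{-1}y^{-\beta}$ carries $|y|^{-\alpha}|dy|$ to Euclidean length. The images of $z$ and $w$ form with $0$ a right triangle, and the side joining them has length $\beta^{-1}|z|^{-\beta}\sin\phi$. Pull this side back and use $\mu\le M|\cdot|$. ∎

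Estimates of the next kind appear in Bubeck and Gwynne (2015). We prove the form which we need.

**Lemma 3.2.** Almost surely, for all large $r$ and all $x\in\mathbb Z^d$, $y\in\mathbb Z^d\cup\{\infty\}$ with $|x|,|y|\ge r$,
$$|T(x,y)-D(x,y)|\le Cr^{-\beta-1/6}.$$

*Proof.* It suffices to treat finite $y$ and then let $y\to\infty$. Put $\ell(z)=|z|^{5/6}$. Within distance $4M\ell(z)$ of $z$, the function $|\cdot|^{-\alpha}$ equals $|z|^{-\alpha}(1+O(|z|^{-1/6}))$, and the error in (3.1) is $O(|z|^{-1/6}\ell(z))$.

*Lower bound.* Consider a lattice path from $x$ to some $y'$ whose vertices all have norm at least $r/(2K)$. Put $x_0=x$, and let $x_{i+1}$ be the first vertex after $x_i$ at distance at least $\ell(x_i)$ from $x_i$. By (3.1), the piece from $x_i$ to $x_{i+1}$ has time at least
$$(1-Cr^{-1/6})|x_i|^{-\alpha}\mu(x_{i+1}-x_i)\ge(1-Cr^{-1/6})D(x_i,x_{i+1}).$$
The ends of the last, incomplete, piece are at $D$-distance at most $Cr^{-\beta-1/6}$. Summing and using (3.2), the path has time at least $D(x,y')-Cr^{-\beta-1/6}$.

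Now take any path from $x$ to $y$. If all its vertices have norm greater than $r/K$, apply this with $y'=y$. Otherwise stop it at its first vertex $y'$ with $|y'|\le r/K$, and note that $D(x,y')\ge D(x,y)$ by (3.2) and (3.4).

*Upper bound.* Choose a curve from $x$ to $y$ of cost less than $D(x,y)+r^{-\beta-1}$. By (3.2) and (3.4) it stays in $\{|z|>r/K\}$. Put $z_0=x$, let $z_{i+1}$ be the first point after $z_i$ at distance $\ell(z_i)$ from $z_i$, and let $x_i$ be a lattice point nearest to $z_i$.

By (3.1), $T^\circ(x_i,x_{i+1})<2M\ell(z_i)$. On the other hand, a path from $x_i$ which travels distance $3M\ell(z_i)$ has $U$-weight greater than $2M\ell(z_i)$. So only paths within this distance of $x_i$ are relevant to $T^\circ(x_i,x_{i+1})$, and
$$T(x_i,x_{i+1})\le(1+Cr^{-1/6})|z_i|^{-\alpha}\mu(z_{i+1}-z_i).$$
This is at most $1+Cr^{-1/6}$ times the cost of the curve between $z_i$ and $z_{i+1}$. In the same way, the last piece contributes at most $Cr^{-\beta-1/6}$. Sum over $i$ and use (3.2). ∎

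From now on we work on the event of probability one where Theorem 2.1 and Lemma 3.2 hold. A statement holds for *distant* $z$ if it holds whenever $|z|$ exceeds a finite random threshold. The threshold may depend on the parameters in the statement, but not on the path considered.

## 4. The Time Left

We begin with a deterministic inequality. It uses only the fact that the ray from a point is one possible route to infinity.

**Lemma 4.1.** If $0\le b\le V(z)$, then for all $w\neq0$,
$$(b-D(z,w))\,\mu(w)^\beta\le b\,\mu(z)^\beta .$$

*Proof.* We may assume that $D(z,w)<b$. Take a curve $y(t)$ from $z$ to $w$ of cost $a<b$, and let $a(t)$ be its cost up to $t$. Then $V(y(t))\ge V(z)-a(t)\ge b-a(t)>0$. By the triangle inequality for $\mu$ and the upper bound in (3.3),
$$\beta\frac{d}{dt}\log\mu(y)\le\frac{\beta\mu(y')}{\mu(y)}=\frac{\beta|y|^\alpha a'(t)}{\mu(y)}\le\frac{a'(t)}{V(y)}\le\frac{a'(t)}{b-a(t)}\qquad\text{a.e.}$$
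Integrating gives $(\mu(w)/\mu(z))^\beta\le b/(b-a)$. Let $a$ tend to $D(z,w)$. ∎

**Notation.** Set
$$W(y)=\beta V(y)\mu(y)^\beta .$$
This function depends only on $\hat y$ and is Lipschitz on the sphere. By (3.3),
$$\mu(\hat y)^\beta\le W(y)\le\mu(\hat y)^\alpha .$$
Hence **$W\ge1$, with equality exactly in the fastest directions.**

For a vertex $w$ on a timely path from $z$ to $x$, define the *time left* and its rescaled version by
$$B(w)=T(z,\infty)-T(z,w)>0,\qquad\Lambda(w)=\beta B(w)\mu(w)^\beta .$$

**Lemma 4.2.** Consider a timely path from a distant $z$ to $x$. Let $w,w'$ be vertices on it, with $w'$ equal to or later than $w$. Then
$$|w'|>|w|/K,\tag{4.1}$$
$$V(w)-C|x|^{-\beta}-C|w|^{-\beta-1/6}\le B(w)\le V(w)+C|w|^{-\beta-1/6},\tag{4.2}$$
$$D(w,w')\le B(w)-B(w')+C|w|^{-\beta-1/6}.\tag{4.3}$$

*Proof.* Suppose that the path has a vertex of norm at most $|z|/K$, and let $y$ be the first one. Lemma 3.2, with (3.2) and (3.4), gives $T(z,y)>T(z,\infty)$. This is impossible on a timely path. So all vertices have norm greater than $|z|/K$. We may therefore apply the same argument to the segment starting at $w$, which proves (4.1).

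Next,
$$T(w,x)<B(w)\le T(w,\infty),\qquad B(w)-B(w')=T(w,w').$$
Apply Lemma 3.2 and (4.1) to these relations, and use $D(w,x)\ge V(w)-V(x)$. ∎

**Proposition 4.3.** In the setting of Lemma 4.2,
$$\Lambda(w')\le\Lambda(w)+C|w|^{-1/6}.\tag{4.4}$$
Consequently
$$\Lambda(w')\le W(w)+C|w|^{-1/6},\tag{4.5}$$
$$W(w')\le W(w)+C|w|^{-1/6}+C(|w'|/|x|)^\beta .\tag{4.6}$$

*Proof.* Suppose first that $|w'|\le3|w|$. By (4.2) we may apply Lemma 4.1 at $w$ with $b=\max(B(w)-C|w|^{-\beta-1/6},0)$. With (4.3) this gives
$$\big(B(w')-C|w|^{-\beta-1/6}\big)\mu(w')^\beta\le B(w)\mu(w)^\beta .$$
Since $\mu(w')\le3M|w|$, (4.4) follows.

In general, form the *doubling sequence* $w=w_0,w_1,\dots,w_n=w'$. Here $w_{k+1}$ is the first vertex after $w_k$ of norm at least $2|w_k|$, or is $w'$ if no such vertex comes before $w'$. Then $|w_{k+1}|\le3|w_k|$ for all $k<n$, and $|w_0|,\dots,|w_{n-1}|$ increase geometrically. Summing the errors proves (4.4).

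The other two bounds follow from (4.4), (4.2) and (4.1). ∎

The error in (4.5) does not involve the endpoint $x$. So once a path has pointed in a nearly fastest direction, it never again has much more time left than $\beta^{-1}|w|^{-\beta}$. This limits how far it can turn on its final stretch.

**Lemma 4.4.** Given $\varepsilon>0$ and $L\ge1$, there is $\eta>0$ with the following property. Consider a timely path from a distant $z$ to $x$, with $W(z)\le1+\eta$. If $w$ lies on it and $|x|\le L|w|$, then
$$\angle(w,x)\le\frac{\pi}{2\beta}+\varepsilon .$$

*Proof.* By (4.5), $\Lambda(w)\le1+2\eta$. Since $\mu(w)\ge|w|$, we get $\beta B(w)\le(1+2\eta)|w|^{-\beta}$. Then (4.3) gives $\beta D(w,x)\le(1+3\eta)|w|^{-\beta}$. Comparing with Lemma 3.1(a),
$$-\cos\min(\beta\angle(w,x),\pi)\le3\eta L^\beta .$$
Choose $\eta$ so that $3\eta L^\beta<\sin\min(\beta\varepsilon,\pi/2)$. ∎

## 5. The Planar Cluster

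In this section $d=2$. The set $X$ is invariant under rotation by $\pi/2$. Writing a unit vector in terms of two perpendicular fastest directions shows that $M\le\sqrt2$.

We will show that, before its final stretch, a timely path can turn only by lowering $W$. The first lemma deals with arcs on which $W$ is constant, since we cannot exclude them.

**Lemma 5.1.** Suppose that $W$ is constant on an open arc $I$, and let $I'\subset I$ be a closed arc. There is $c>0$ such that, whenever $\hat z\in I'$ and $w\ne0$,
$$D(z,w)+V(w)-V(z)\ge c\,|w|^{-\beta}\angle(z,w)^2.\tag{5.1}$$

*Proof.* Let $W=a$ on $I$, so that $V=a\mu^{-\beta}/\beta$ in the sector over $I$. We first show that $\mu$ is constant on $I$.

Let $u\in I$. We know that $a\le\mu(u)^\alpha$. Every curve from $u$ to a far point meets the circle of small radius $\rho$ about $u$. So for some $y$ on this circle,
$$(1+\rho)^{-\alpha}\mu(y-u)\le V(u)-V(y)\le a\mu(u)^{-\alpha}\big(\mu(y)-\mu(u)\big)\le a\mu(u)^{-\alpha}\mu(y-u).$$
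The middle step uses the convexity of $s\mapsto s^{-\beta}$. Letting $\rho\to0$ gives $a\ge\mu(u)^\alpha$.

Thus $\mu=m:=a^{1/\alpha}$ on $I$, and $V(y)=m|y|^{-\beta}/\beta$ in the sector. The gradient of $\mu$ at $u\in I$ is $mu$, so convexity gives
$$\mu(v)\ge m\langle u,v\rangle\qquad\text{for all }u\in I,\ v\in\mathbb R^2.\tag{5.2}$$

Choose $\rho_0\in(0,1)$ with $\beta\rho_0<\pi$, so small that $I$ contains all directions within angle $\alpha\rho_0$ of $I'$. Use polar coordinates $(r,\theta)$, with $\theta=0$ at $z$. On the sector $|\theta|\le\rho_0$ put
$$G=m\beta^{-1}r^{-\beta}\cos\beta\theta .$$
The vector $-\nabla G$ has length $mr^{-\alpha}$ and polar angle $\alpha\theta$, so its direction lies in $I$. By (5.2), a curve in this sector costs at least the decrease of $G$ along it.

Now let $\rho=\min(\angle(z,w),\rho_0)$. Any curve from $z$ to $w$ has a first point $y$ with $\angle(z,y)=\rho$. Its cost is therefore at least
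$$G(z)-G(y)+D(y,w)\ge V(z)-V(y)\cos\beta\rho+|V(y)-V(w)|\ge V(z)-V(w)\cos\beta\rho .$$
So the left side of (5.1) is at least $V(w)(1-\cos\beta\rho)$. Since $\rho\ge(\rho_0/\pi)\angle(z,w)$, the result follows from (3.3). ∎

**Proposition 5.2.** For each $\varepsilon>0$ there are $\eta>0$ and $L>1$ with the following property. If $w$ lies on a timely path from a distant $z$ to $x$, and $|w|\le|x|/L$, then
$$\angle(z,w)\ge\varepsilon\quad\text{implies}\quad W(w)\le W(z)-\eta .$$

*Proof.* We may assume $\varepsilon<1$. All vertices considered below lie between $z$ and $w$. By (4.1) their norms lie between $|z|/K$ and $K|x|/L$. So (4.6) gives
$$W(v')\le W(v)+\kappa\quad\text{if }v'\text{ is later than }v,\qquad\text{where }\kappa=C(|z|^{-1/6}+L^{-\beta}).\tag{5.3}$$

Divide the circle into finitely many equal closed arcs of length at most $\varepsilon/3$. Let $\omega_I$ be the oscillation of $W$ on the arc $I$. Let $2\eta$ be the smallest positive value of $\omega_I$, or let $\eta=1$ if there is none.

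Suppose that $\angle(z,w)\ge\varepsilon$. Then, as the path runs from $z$ to $w$, its direction crosses one of the arcs $I$ from end to end. It does so in steps of size $O(1/|z|)$.

*Case 1: $\omega_I>0$.* There are vertices $v,v'$, with $v'$ the later one, such that
$$|W(v)-W(v')|\ge\omega_I-C/|z|.$$
If $L$ is large and $z$ is distant, (5.3) forces $W(v')$ to be the smaller value. Apply (5.3) from $z$ to $v$ and from $v'$ to $w$ to get
$$W(w)\le W(z)-\omega_I+2\kappa+C/|z|\le W(z)-\eta .$$

*Case 2: $\omega_I=0$.* We show that this is impossible if $L$ is large and $z$ is distant. Let $I'$ be the closed middle third of $I$. The path has a segment, from $v$ to $v'$ say, whose vertices all have directions in $I'$ and for which $\angle(v,v')\ge|I|/4$.

Let $v_0,\dots,v_n$ be the doubling sequence from $v$ to $v'$. By (4.2) and (4.3),
$$D(v_k,v_{k+1})+V(v_{k+1})-V(v_k)\le C|x|^{-\beta}+C|v_k|^{-\beta-1/6}.$$
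Since $|v_{k+1}|\le3|v_k|$, Lemma 5.1 gives
$$\angle(v_k,v_{k+1})\le C\big((|v_k|/|x|)^{\beta/2}+|v_k|^{-1/12}\big),$$
where $C$ may now depend on $I$. The norms $|v_0|,\dots,|v_{n-1}|$ increase geometrically within $[\,|z|/K,\ K|x|/L\,]$. Hence
$$\angle(v,v')\le C\big(L^{-\beta/2}+|z|^{-1/12}\big).\tag{5.4}$$
There are only finitely many arcs. So we can choose $L$, and the threshold for $|z|$, to make this less than $|I|/4$ for all of them. ∎

In a fastest direction $W$ cannot be lowered any further. This gives the barrier.

**Proposition 5.3.** For each $\varepsilon>0$ there is $\eta>0$ such that every timely path from a distant $z$ to $x$, with $W(z)\le1+\eta$, satisfies
$$\angle(z,x)\le\frac\pi{2\beta}+2\varepsilon .$$

*Proof.* Let $\eta_1$ and $L$ be given by Proposition 5.2. Choose $\eta<\eta_1$ so that Lemma 4.4 holds for $\varepsilon$ and $2L$.

If $|x|\le L|z|$, apply Lemma 4.4 with $w=z$. Otherwise let $w$ be the last vertex with $|w|\le|x|/L$, so that $|x|\le2L|w|$. Since $W(w)\ge1>W(z)-\eta_1$, Proposition 5.2 gives $\angle(z,w)<\varepsilon$. Lemma 4.4 bounds $\angle(w,x)$. ∎

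**Theorem 5.4.** Let $d=2$ and $\alpha>1$. Almost surely the following hold, for every $\varepsilon>0$.

(a) The backbone has an asymptotic direction $\Theta=\lim_n\hat\gamma_n$.

(b) Let $J=\{\Theta\}$ if $\Theta\in X$. Otherwise let $J$ be the closure of the component of the complement of $X$ in the circle which contains $\Theta$. All but finitely many points of $A_\infty$ lie within angle $\pi/(2\beta)+\varepsilon$ of $J$.

(c) All but finitely many $x\in\mathbb Z^2$ with $\angle(x,\Theta)\le\beta^{-1}\arcsin(1/M)-\varepsilon$ belong to $A_\infty$.

*Proof.* (a) Apply (4.6) to the segment from $\gamma_n$ to $\gamma_N$, and let $N\to\infty$. For large $n$ and all $n'>n$ we obtain
$$W(\gamma_{n'})\le W(\gamma_n)+C|\gamma_n|^{-1/6}.$$
Since $W$ is bounded, $W(\gamma_n)$ converges.

Given $\varepsilon$, take $\eta$ from Proposition 5.2. For large $n$ and all $n'>n$ we have $W(\gamma_{n'})>W(\gamma_n)-\eta$. The proposition, with $x=\gamma_N$ and $N$ large, then gives $\angle(\gamma_n,\gamma_{n'})<\varepsilon$. So $(\hat\gamma_n)$ is a Cauchy sequence.

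(b) Take $\eta$ from Proposition 5.3, applied with $\varepsilon/3$. By Theorem 2.1 we may fix a large $n$ and consider only descendants $x$ of $\gamma_n$.

Suppose that $\Theta\in X$. For large $n$ we have $W(\gamma_n)\le1+\eta$ and $\angle(\gamma_n,\Theta)\le\varepsilon/3$. Apply Proposition 5.3 with $z=\gamma_n$.

Suppose that $\Theta\notin X$. For large $n$ we have $\hat\gamma_n\in J$. If $\hat x\in J$ there is nothing to prove. Otherwise let $z$ be the first vertex on the path from $\gamma_n$ to $x$ with $\hat z\notin J$. By (4.1), $|z|>|\gamma_n|/K$. The direction $\hat z$ is within angle $C/|z|$ of an endpoint of $J$, and this endpoint is a fastest direction. Thus, if $n$ is large, $z$ is distant, $W(z)\le1+\eta$, and $\hat z$ is within $\varepsilon/3$ of $J$. Apply Proposition 5.3 to the segment from $z$ to $x$.

(c) Fix $\phi_0<\arcsin(1/M)$, and let $x\to\infty$ subject to $\phi:=\beta\angle(x,\Theta)\le\phi_0$. Put $s=|x|(\cos\phi)^{1/\beta}$. Let $z$ be the first backbone vertex of norm at least $s$. By (a), $|z-s\Theta|=o(s)$. Lemmas 3.1(b) and 3.2 give
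$$T(z,x)\le(M\sin\phi_0+o(1))\,s^{-\beta}/\beta .$$
The backbone has total time $T(0,\infty)$, so by Lemma 3.2 and (3.3),
$$T(0,\infty)-T(0,z)\ge T(z,\infty)\ge(1-o(1))\,s^{-\beta}/\beta .$$
These bounds are uniform in $\phi$, and $M\sin\phi_0<1$. Hence $T(0,x)<T(0,\infty)$ for all large $|x|$. ∎

*Proof of Theorem 1.1.* The arc $J$ has length at most $\pi/2$, and $\arcsin(1/M)\ge\pi/4$. So (b) follows from Theorem 5.4. If $\alpha>3$ then $\pi/2+\pi/\beta<\pi$, which gives (a). ∎

**Remark 5.5.** Suppose that $X$ is the whole sphere, in any dimension. Then $\mu=|\cdot|$ and $W\equiv1$, and Lemma 3.1(a) gives (5.1) for all $z$ and $w$. The argument leading to (5.4) then applies directly with $v=z$ and $v'=w$. So Propositions 5.2 and 5.3 and Theorem 5.4 hold, with $J=\{\Theta\}$ and $M=1$. In this case the inner and outer bounds agree, and $A_\infty$ is asymptotically a cone of opening angle exactly $\pi/\beta$.

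## 6. Thin Cones

We return to general $d\ge2$ and fix $u\in X$. Let $Y=\{u\}$ if $d=2$ or if $X$ is the whole sphere. Let $Y=X_u$ otherwise.

**Lemma 6.1.** For each $\varepsilon>0$ there is $\eta>0$ such that every timely path from a distant $z$ with $\angle(z,u)\le\eta$ ends within angle $\pi/(2\beta)+\varepsilon$ of $Y$.

*Proof.* We have $W(z)\le1+C\eta$. So if $d=2$ or $X$ is the whole sphere, the result follows from Proposition 5.3 and Remark 5.5.

Otherwise, let $Y_\delta$ be the component containing $u$ of the subset $\{W\le1+\delta\}$ of the sphere. These compact connected sets decrease as $\delta\downarrow0$. Their intersection is a connected subset of $X$ containing $X_u$, and so equals $X_u$. Fix $\delta$ such that $Y_\delta$ lies within angle $\varepsilon/2$ of $X_u$.

Let $x$ be the end of the path. Put $w=z$ if $|x|\le L|z|$. Otherwise let $w$ be the last vertex with $|w|\le|x|/L$. By (4.1) and (4.6), if $L$ is large and $\eta$ is small, then $W\le1+\delta/2$ at all vertices from $z$ to $w$. The directions of the points on this part of the path, together with the arc from $u$ to $\hat z$, therefore form a connected subset of $\{W\le1+\delta\}$. Hence $\hat w\in Y_\delta$. Decrease $\eta$ if necessary, and apply Lemma 4.4 with $\varepsilon/2$ and $2L$. ∎

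*Proof of Theorem 1.3.* We speed up finitely many edges, so as to force the backbone through a distant point in a direction close to $u$.

Take $\eta$ from Lemma 6.1. Choose a large non-random $\rho$ such that, on an event $E$ of positive probability:

- Lemma 3.2 applies for all $r\ge\rho$, and Lemma 6.1 applies for all $|z|\ge\rho$;
- $T(y,\infty)\ge\rho^{-\beta}/(2\beta)$ whenever $\rho\le|y|\le\rho+1$.

We also require that every point of norm at least $\rho$ within distance $d$ of the ray through $u$ makes an angle at most $\eta$ with $u$.

Fix a lattice path $\sigma$ from $0$ which stays within distance $d$ of this ray. Take its endpoint $z_0$ so far away that $T(z_0,\infty)\le\rho^{-\beta}/(8\beta)$ on $E$. Multiply the passage times of the edges of $\sigma$ by a constant $\lambda\in(0,1)$, and use primes for the new environment. Choose $\lambda$ so small that, on an event $E_1\subset E$ of positive probability, the new time of $\sigma$ is at most $\rho^{-\beta}/(8\beta)$. Then on $E_1$,
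$$T'(0,\infty)\le\rho^{-\beta}/(4\beta).\tag{6.1}$$
The laws of the two environments are equivalent. It therefore suffices to prove the conclusion for $A'_\infty$, a.s. on $E_1$.

Let $z$ be the last vertex of the new backbone which lies on $\sigma$. After $z$ the backbone uses no altered edge, and its remaining time is $T'(z,\infty)$. Since $T'\le T$, it follows that $T'(z,\infty)=T(z,\infty)$.

If $|z|<\rho$, the remaining part of the backbone would visit some $y$ with $\rho\le|y|\le\rho+1$. Its time would then be at least $\rho^{-\beta}/(2\beta)$, contradicting (6.1). So $|z|\ge\rho$ and $\angle(z,u)\le\eta$.

By Theorem 2.1, for all but finitely many $x\in A'_\infty$ the new geodesic from $0$ to $x$ passes through $z$ and does not meet $\sigma$ afterwards. Its part from $z$ to $x$ has the same time in both environments, and so is a geodesic in both. Moreover,
$$T(z,x)=T'(z,x)<T'(z,\infty)=T(z,\infty).$$
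This part is therefore timely in the original environment, and Lemma 6.1 completes the proof. ∎

## 7. Some Concluding Remarks

In the plane, almost sure containment in a cone of opening angle less than $\pi$ remains undecided for $3/2<\alpha\le3$. By Remark 5.5 the threshold would be $\alpha=2$ if the Eden shape were a disc. The extra $\pi/2$ in Theorem 1.1(b) is present because we cannot show that $\Theta$ is a fastest direction. A recent preprint (OpenAI (2026)) proves that the planar Eden shape is strictly convex and has a $C^1$ boundary. We have not used this, and these properties do not locate $X$.

Sections 2–4 hold in every dimension. Planarity enters in Section 5, where a turning path must cross a whole arc of directions and cannot go around a fastest ray. For $d\ge3$ the almost sure form of the question of Bubeck and Gwynne remains open.

Finally, the proof of Theorem 5.4 uses the exponential law only through (3.1) and the absence of atoms. The two estimates quoted in Section 3 hold for any atomless law on $[0,\infty)$ with a finite exponential moment. Theorems 1.1 and 5.4 therefore hold for the cluster (2.1) whenever the $U_e$ have such a law, with $\mu$ its normalized time constant.
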